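\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\dN}{\mathbb{N}}
\newcommand{\kk}{\Bbbk}
\newcommand{\unit}{\mathbf{1}}
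\newcommand{\id}{\mathrm{id}}
\newcommand{\ra}{\mathsf{ra}}
\newcommand{\la}{\mathsf{la}}
\newcommand{\rra}{\mathsf{rra}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\Vect}{\mathsf{Vec}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\FDF}{{}_F\D_F}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[$\otimes$-Frobenius functors beyond the perfect, finite and separable cases]{$\otimes$-Frobenius functors beyond the perfect,\\ finite and separable cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jaklitsch and Yadav characterized the $\otimes$-Frobenius functors among the perfect tensor functors $F\colon\C\to\D$ between finite tensor categories. We show that their characterizations by Frobenius and Frobenius monoidal functors stay valid when either perfectness or finiteness is dropped, and fail when both are dropped. Under either hypothesis, $F$ is $\otimes$-Frobenius if and only if the induced functor $\Z(\D)\to\Z(\C)$ is Frobenius monoidal. For an arbitrary tensor functor between finite tensor categories, the centralizer is unimodular if and only if there is a non-zero bimodule transformation from the left adjoint to the right adjoint.

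We also answer a question of Jaklitsch and Yadav on non-dominant functors, and prove in every characteristic that a tensor functor between fusion categories is $\otimes$-Frobenius if its source is separable, braided or weakly group-theoretical. For semisimple Hopf algebras we obtain new cases of a weak form of Kaplansky's fifth conjecture.
\end{abstract}

\maketitle

\section{Introduction}

A tensor functor $F\colon\C\to\D$ does not usually induce a tensor functor between Drinfeld centers. Its right adjoint $F^\ra$, however, lifts to a braided lax monoidal functor
\[
\Phi_F\colon\Z(\D)\longrightarrow\Z(\C)
\]
in the opposite direction \cite{FLP1}. When $\Phi_F$ is Frobenius monoidal, it transports commutative Frobenius algebras, which are the basic input for constructing modular categories from local modules.

Flake, Laugwitz and Posur \cite{FLP2} proved that $\Phi_F$ is Frobenius monoidal whenever the two adjoints of $F$ are isomorphic as $\C$-bimodule functors. Jaklitsch and Yadav \cite{JY} call such functors \emph{$\otimes$-Frobenius}, and use them to pull back unimodular, pivotal and spherical module categories. Their main theorem \cite[Thm.~A]{JY} assumes that $\C$ and $\D$ are \emph{finite} and that $F$ is \emph{perfect}, meaning that $F^\ra$ is exact. It says that $F$ is $\otimes$-Frobenius exactly when any one of the following holds: the induced functor $\Z(F)\colon\Z(\C)\to\Z(\FDF)$ is Frobenius; its right adjoint is Frobenius monoidal; the centralizer $\Z(\FDF)$ is unimodular. They deduce that every tensor functor between \emph{separable} fusion categories is $\otimes$-Frobenius.

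The purpose of this article is to find out how much of these three hypotheses is needed.

\subsubsection*{Main Results}
The definitions are recalled in \S\ref{sec:background}. In \S\ref{sec:frobenius} we prove that one of the first two hypotheses suffices, and that the centralizer may be replaced by the Drinfeld center of $\D$.

\begin{introthm}[\ref{thm:main}, \ref{ex:sharp}]
Let $F\colon\C\to\D$ be a tensor functor admitting a right adjoint. Assume that $\C$ and $\D$ are finite, or that $F$ is perfect. Then the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $F$ is $\otimes$-Frobenius.
\item $\Z(F)$ is Frobenius.
\item The lax monoidal structure of $\Z(F^\ra)$ extends to a Frobenius monoidal structure.
\item $\Phi_F\colon\Z(\D)\to\Z(\C)$ admits a Frobenius monoidal structure.
\item $\Phi_F$ is exact and there is a non-zero morphism $\Phi_F(\unit)\to\unit$ in $\Z(\C)$.
\end{enumerate}
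If neither assumption is made, {\rm (ii)--(v)} can all hold for a functor that is not even Frobenius.
\end{introthm}

The implication (iv)$\implies$(i) is the converse of \cite[Thm.~B]{FLP2} and \cite[Cor.~3.20]{JY}. It shows that the sufficient condition found there is also necessary. The second half of (v) is modeled on Shimizu's unimodularity criterion for the forgetful functor $\Z(\C)\to\C$ \cite[Thm.~4.10]{Sh1}. Along the way we show that a strong monoidal functor between rigid categories is Frobenius if and only if its right adjoint is Frobenius monoidal (Proposition~\ref{prop:question}). This was proved for dominant tensor functors in \cite[Prop.~3.7]{JY}, and the general case is \cite[Question~3.8]{JY}.

Unimodularity of the centralizer is missing from Theorem~A because it does not force $F$ to be perfect. In \S\ref{sec:modular} we determine what it means for an arbitrary $F$. The answer generalizes the norm map from coinvariants to invariants of a finite group.

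\begin{introthm}[\ref{thm:norm}]
Let $F\colon\C\to\D$ be any tensor functor between finite tensor categories. Up to a scalar there is at most one non-zero $\C$-bimodule transformation $F^\la\Rightarrow F^\ra$, and the following are equivalent:
\begin{enumerate}[\rm (i)]
\item Such a transformation exists.
\item $F^\la$ and $F^\ra$ restrict to isomorphic $\C$-bimodule functors on the projective objects of $\D$.
\item The two adjoints of $\Z(F)$ restrict to isomorphic functors on the projective objects of $\Z(\FDF)$.
\item $\Z(\FDF)$ is unimodular.
\end{enumerate}
In this case the transformation is invertible if and only if $F$ is perfect.
\end{introthm}

The proof extends Shimizu's relative modular object \cite{Sh2,Sh4} to non-perfect functors, using Nakayama functors as in \cite{FSS}. The distinguished invertible object of $\Z(\FDF)$ was computed in terms of Radford isomorphisms in \cite[Cor.~6.9]{Sh3}; what we add is its relation to the adjoints of $F$ when these are not exact. A related dictionary between unimodular subcategories and Frobenius extensions of commutative algebras is given in \cite{SY}.

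In \S\ref{sec:fusion} we turn to separability, which is a restriction only in positive characteristic. Let $\K$ be the class of fusion categories $\C$ such that every tensor functor from $\C$ to a fusion category, separable or not, is $\otimes$-Frobenius.

\begin{introthm}[\ref{thm:fusion}]
In any characteristic, a fusion category $\C$ belongs to $\K$ in each of the following cases:
\begin{enumerate}[\rm (i)]
\item $\C$ is Morita equivalent to an iterated graded extension of a separable fusion category. This includes all separable and all weakly group-theoretical fusion categories.
\item $\C$ admits a braiding.
\item $\C$ is generated by images of members of $\K$ under tensor functors.
\item $\C$ is a graded extension of a member of $\K$.
\end{enumerate}
\end{introthm}

For instance, $\K$ contains the Verlinde categories $\mathsf{Ver}_p$ and the categories $\Vect_G^\omega$, whose global dimension vanishes for $p\geq5$ and for $p$ dividing $|G|$, respectively.

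We have not been able to decide whether $\K$ contains every fusion category. A positive answer would imply that the dual of a semisimple Hopf algebra is unimodular. This is a weak form of Kaplansky's fifth conjecture which, as far as we know, is open in positive characteristic; see \cite[Rem.~3.9]{AEGN} and \cite[\S9]{Bi}. It is known when the characteristic is very large compared with the dimension \cite{So,EG}. In \S\ref{sec:hopf} we prove it under a congruence condition that involves no such bound.

\begin{introthm}[\ref{thm:hopf}]
Let $H$ be a finite-dimensional semisimple Hopf algebra in characteristic $p>0$, and let $n$ be the order of its distinguished grouplike element. If $p^r\equiv-1\pmod{2n}$ for some $r\geq1$, then $n=1$. Hence $H^*$ is unimodular, $S^4=\id$, and the fiber functor $\Rep(H)\to\Vect$ is $\otimes$-Frobenius.
\end{introthm}

\section{Background}\label{sec:background}

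The base field $\kk$ is algebraically closed and of arbitrary characteristic. Our terminology is that of \cite{EGNO}, and monoidal categories are taken to be strict.

\subsection{Tensor categories and tensor functors}
A \emph{tensor category} is a locally finite $\kk$-linear abelian rigid monoidal category with $\End(\unit)=\kk$. It is not assumed to be finite. Its unit object is simple, and tensoring with a non-zero object is exact and faithful. A \emph{tensor functor} is an exact, $\kk$-linear, strong monoidal functor. It is \emph{surjective} if every object of the target is a subquotient of an object in its essential image, and \emph{perfect} if it has an exact right adjoint. We write $\Proj(\X)$ for the full subcategory of projective objects of $\X$.

We use the following facts about finite tensor categories.
\begin{enumerate}[(F1)]
\item A tensor functor has both adjoints, and it is perfect if and only if it preserves projectives \cite[Lem.~3.2]{JY}.
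\item A surjective tensor functor $H\colon\X\to\Y$ preserves projectives \cite[Thm.~2.5]{EO}. In particular $\Y$ is fusion if $\X$ is. Moreover $\FPdim H^\ra(\unit)=\FPdim\X/\FPdim\Y$ \cite[Lem.~6.2.4]{EGNO}. The forgetful functor $\Z(\X)\to\X$ is surjective \cite[Cor.~7.13.11]{EGNO}.
\item If $\M$ is an indecomposable exact $\X$-module category, then $\X^*_\M=\Fun_\X(\M,\M)$ is a finite tensor category of the same Frobenius--Perron dimension as $\X$, and $(\X^*_\M)^*_\M\simeq\X$ \cite[\S7.12, \S7.16]{EGNO}. If $\M$ remains exact over a tensor subcategory $\Y\subset\X$, then the restriction functor $\X^*_\M\to\Y^*_\M$ is surjective \cite[Thm.~7.17.4]{EGNO}.
\end{enumerate}
A fusion category is \emph{separable} if its global dimension is non-zero; its Drinfeld center is then semisimple \cite[\S\S2.5--2.6]{DSS2}.

A functor is \emph{Frobenius} if it has isomorphic left and right adjoints. A \emph{Frobenius monoidal} structure consists of a lax and an oplax monoidal structure that satisfy the Frobenius relations. Frobenius monoidal functors include the strong monoidal ones, are closed under composition, and preserve duals and Frobenius algebras \cite{DP}.

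\subsection{Bimodule functors and centers}\label{subsec:centers}
Let $F\colon\C\to\D$ be a tensor functor with right adjoint $R=F^\ra$. It then has the left adjoint $L=F^\la$ given by $L(d)={}^\vee R(d^\vee)$ \cite[Lem.~4.1]{Sh2}, so $L$ is exact if $R$ is. We denote the units and counits by
\[
\eta\colon\id\Rightarrow FL,\qquad \delta\colon LF\Rightarrow\id,\qquad u\colon\id\Rightarrow RF,\qquad \varepsilon\colon FR\Rightarrow\id .
\]
Acting through $F$ makes $\D$ a left $\C$-module category ${}_F\D$ and a $\C$-bimodule category $\FDF$. Because $\C$ is rigid, an adjoint of a (bi)module functor is a (bi)module functor in such a way that the unit and counit are (bi)module transformations \cite[Cor.~2.13]{DSS1}. This applies to $L$ and $R$. We write $\Nat_\C$ and $\Nat_{\C|\C}$ for the spaces of left module and of bimodule transformations. The functor $F$ is \emph{$\otimes$-Frobenius} if $L\cong R$ as bimodule functors. Such functors are closed under composition.

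The \emph{centralizer} $\Z_F:=\Z(\FDF)$ consists of objects $d\in\D$ with a half-braiding $\gamma_c\colon d\otimes F(c)\to F(c)\otimes d$ for $c\in\C$. It is a tensor category, finite if $\C$ and $\D$ are. Evaluation at $\unit$ gives equivalences
\begin{equation}\label{eq:eval}
\Fun_\C(\C,{}_F\D)\simeq\D,\qquad \Fun_{\C|\C}(\C,\FDF)\simeq\Z_F,
\end{equation}
both with quasi-inverse $d\mapsto F(-)\otimes d$. Taking the center is a $2$-functor on bimodule categories, so there are adjunctions $\Z(L)\dashv\Z(F)\dashv\Z(R)$, where $\Z(F)\colon\Z(\C)\to\Z_F$ is a tensor functor. See \cite[\S\S3.2--3.3]{JY} for these facts.

Restricting half-braidings gives a tensor functor $\Z(\D)\to\Z_F$. Its composite with $\Z(R)$ is the braided lax monoidal functor $\Phi_F$ of \cite{FLP1}. On underlying objects $\Phi_F$ is $R$, so it is left exact. The object
\[
A_F:=\Phi_F(\unit)=\Z(R)(\unit)
\]
is a commutative algebra in $\Z(\C)$. Under $\Fun_{\C|\C}(\C,\C)\simeq\Z(\C)$ it corresponds to $RF$.

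\subsection{Nakayama functors}
The Nakayama functor $\dN_\X$ of a finite tensor category $\X$ is an autoequivalence with natural isomorphisms
\begin{equation}\label{eq:nak}
\Hom(x,\dN_\X P)\cong\Hom(P,x)^*,\qquad \dN_\X(x)\cong D_\X^{-1}\otimes x^{\vee\vee}\qquad(x\in\X,\ P\in\Proj(\X)),
\end{equation}
where $D_\X$ is the \emph{distinguished invertible object} \cite{FSS,ENO}. The category is \emph{unimodular} if $D_\X\cong\unit$. Fusion categories and Drinfeld centers of finite tensor categories are unimodular \cite{ENO}.

\section{$\otimes$-Frobenius functors}\label{sec:frobenius}

\subsection{Frobenius functors and Frobenius monoidal functors}
For a given isomorphism $F^\la\cong F^\ra$, the induced lax and oplax structures need not be compatible \cite{FLP2}. We show that in the rigid case the isomorphism can always be chosen so that they are.

\begin{proposition}\label{prop:question}
Let $F\colon\C\to\D$ be a strong monoidal functor between rigid monoidal categories with a right adjoint $R$. Then $F$ is Frobenius if and only if the lax monoidal structure of $R$ extends to a Frobenius monoidal structure.
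\end{proposition}

\begin{proof}
If $R$ is Frobenius monoidal, it preserves duals, so $L(d)={}^\vee R(d^\vee)\cong R(d)$ naturally in $d$. This is the argument of \cite[Prop.~3.7(i)]{JY}.

Suppose that $F$ is Frobenius. The projection isomorphisms $h_{c,d}\colon c\otimes R(d)\to R(F(c)\otimes d)$ make $R$ a left module functor. By assumption $R$ has a right adjoint $G$ whose underlying functor is $F$, and $G$ inherits a left module structure. By \eqref{eq:eval}, $G\cong F(-)\otimes G(\unit)$ as module functors. Since $G(\unit)\cong\unit$, it follows that $G$ is isomorphic to $F$ with its standard module structure. Hence there is an adjunction $R\dashv F$ whose unit $\eta'$ is a module transformation, that is,
\[
\eta'_{F(c)\otimes d}=F(h_{c,d})\circ(\id_{F(c)}\otimes\eta'_d).
\]
The projection morphism $h'_{c,d}\colon R(F(c)\otimes d)\to c\otimes R(d)$ of this adjunction is the mate of $\id_{F(c)}\otimes\eta'_d$. The displayed equation therefore says that $h_{c,d}\circ h'_{c,d}=\id$. By \cite[Thm.~A]{FLP2} and the remark following it, if the left projection morphisms of $F\dashv R$ and $R\dashv F$ are mutually inverse, then the induced lax and oplax structures make $R$ Frobenius monoidal.
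\end{proof}

\subsection{Two criteria}
The first criterion needs no finiteness.

\begin{lemma}\label{lem:counit}
A perfect tensor functor $F\colon\C\to\D$ is $\otimes$-Frobenius if and only if $\Hom_{\Z(\C)}(A_F,\unit)\neq0$.
\end{lemma}

\begin{proof}
If $R\cong L$ as bimodule functors, then $\Hom(A_F,\unit)\cong\Hom(\Z(L)(\unit),\unit)\cong\End(\unit)\neq0$.

Conversely, a non-zero morphism $A_F\to\unit$ is a bimodule transformation $e\colon RF\Rightarrow\id$ with $e_\unit\neq0$. Consider the bimodule transformation
\[
j\colon R\Rightarrow L,\qquad j_d=e_{L(d)}\circ R(\eta_d).
\]
A triangle identity gives $\delta_\unit\circ j_\unit=e_\unit$. We prove that every $j_d$ is invertible.

Suppose that $j_d$ is not an epimorphism, so that $\pi\circ j_d=0$ for some non-zero $\pi\colon L(d)\to c$. Since $j$ is a left module transformation, we may tensor with a dual of $c$ and assume that $c=\unit$. Then $\pi=\delta_\unit\circ L(f)$ for a non-zero $f\colon d\to\unit$, and
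\[
0=\delta_\unit\circ L(f)\circ j_d=\delta_\unit\circ j_\unit\circ R(f)=e_\unit\circ R(f).
\]
As $\unit$ is simple, $f$ is an epimorphism. As $R$ is exact, so is $R(f)$. Thus $e_\unit=0$, a contradiction.

Suppose that $j_d$ is not a monomorphism. In the same way we may assume that $j_d\circ R(f)\circ u_\unit=0$ for a non-zero $f\colon\unit\to d$. This means $L(f)\circ j_\unit\circ u_\unit=0$. Since $L$ is exact, $L(f)$ is a monomorphism, so $j_\unit\circ u_\unit=0$. The module transformation $c\mapsto j_{F(c)}\circ u_c$ is determined by its value at $\unit$, so it vanishes. Hence
\[
j_\unit=j_\unit\circ R(\varepsilon_\unit)\circ u_{R(\unit)}=L(\varepsilon_\unit)\circ j_{FR(\unit)}\circ u_{R(\unit)}=0,
\]
which again contradicts $e_\unit\neq0$.
\end{proof}

The second criterion says that, in the finite case, perfectness can be tested on central objects.

\begin{lemma}\label{lem:perfect}
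A tensor functor $F\colon\C\to\D$ between finite tensor categories is perfect if $\Phi_F$ is exact.
\end{lemma}

\begin{proof}
Choose an epimorphism $\pi\colon Q\to\unit$ in $\Z(\D)$ with $Q$ projective. By (F2), $Q$ is projective in $\D$. Since $\Phi_F$ is exact, $R(\pi)$ is an epimorphism. Let $P\in\C$ be projective. The module structure of $R$ identifies the epimorphism $\id_P\otimes R(\pi)$ with
\[
R(\id_{F(P)}\otimes\pi)\colon R(F(P)\otimes Q)\longrightarrow RF(P).
\]
So $u_P\colon P\to RF(P)$ lifts to $R(F(P)\otimes Q)$. The mate of such a lift is a section of $\id_{F(P)}\otimes\pi$. Thus $F(P)$ is a direct summand of the projective object $F(P)\otimes Q$, and (F1) applies.
\end{proof}

\subsection{Characterizations of $\otimes$-Frobenius functors}

\begin{theorem}\label{thm:main}
Let $F\colon\C\to\D$ be a tensor functor with a right adjoint $R$. Consider the conditions:
\begin{enumerate}[\rm (i)]
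\item $F$ is $\otimes$-Frobenius.
\item $\Z(F)$ is Frobenius.
\item The lax monoidal structure of $\Z(R)$ extends to a Frobenius monoidal structure.
\item $\Phi_F$ admits a Frobenius monoidal structure.
\item $\Phi_F$ is exact and $\Hom_{\Z(\C)}(A_F,\unit)\neq0$.
\end{enumerate}
Each condition implies the next. If $\C$ and $\D$ are finite, or if $F$ is perfect, then all five are equivalent.
\end{theorem}

\begin{proof}
Applying $\Z$ to a bimodule isomorphism $L\cong R$ proves (i)$\implies$(ii). Proposition~\ref{prop:question} for $\Z(F)$ gives (ii)$\implies$(iii). Composing with the tensor functor $\Z(\D)\to\Z_F$ gives (iii)$\implies$(iv).

Assume (iv). Then $\Phi_F(W)\cong{}^\vee\Phi_F(W^\vee)$ naturally in $W$. Since $\Phi_F$ is left exact, the right-hand side is right exact in $W$. Hence $\Phi_F$ is exact. Moreover, $A_F$ is a non-zero Frobenius algebra in $\Z(\C)$, so its counit is non-zero. This proves (v).

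Assume (v). Then $F$ is perfect, either by hypothesis or by Lemma~\ref{lem:perfect}, and Lemma~\ref{lem:counit} gives (i).
\end{proof}

Note that the structure in (iv) is not required to be braided, or to be related to the lax structure of $\Phi_F$. The next example shows that the two hypotheses cannot be removed together.

\begin{example}\label{ex:sharp}
Let $H=\kk[x_i\mid i\in\mathbb{Z}]\rtimes\kk[g^{\pm1}]$ be the Hopf algebra in which the $x_i$ are primitive, $g$ is grouplike and $gx_ig^{-1}=x_{i+1}$. Let $\D$ be the category of finite-dimensional $H$-comodules, and let $F$ be the inclusion of the tensor subcategory $\C=\Vect_{\mathbb{Z}}$ of $\kk[g^{\pm1}]$-comodules. Its right adjoint $R$ takes the largest subobject lying in $\C$. The subcomodule $\kk1+\kk x_0\subset H$ maps onto $\unit$, and $R$ sends this epimorphism to zero. Thus $R$ is not exact and $F$ is not Frobenius.

Let $(d,\gamma)\in\Z_F$. Since $d\otimes\kk g\cong\kk g\otimes d$, the coefficient coalgebra of $d$ is stable under conjugation by $g$. It is finite-dimensional, so it involves only finitely many of the $x_i$, and hence none. Therefore $d\in\C$. As $F$ is fully faithful, $\Z(F)$ is an equivalence. So conditions (ii)--(v) of Theorem~\ref{thm:main} hold.
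\end{example}

\section{Relative modular objects of arbitrary tensor functors}\label{sec:modular}

In this section $F\colon\C\to\D$ is any tensor functor between finite tensor categories.

\subsection{Construction}
For perfect $F$, the relative modular object is the value at $\unit$ of the right adjoint of $R$. In general $R$ has no right adjoint, and we replace it by its zeroth left derived functor.

Every linear functor $\Proj(\D)\to\C$ has an essentially unique right exact extension to $\D$. Furthermore, if $H_1,H_2\colon\D\to\C$ are linear and $H_1$ is right exact, then every natural transformation between their restrictions to $\Proj(\D)$ extends uniquely to a transformation $H_1\Rightarrow H_2$. Both statements follow by taking projective presentations. The two actions of $\C$ on $\D$ are exact and preserve $\Proj(\D)$, so the same statements hold for bimodule functors and bimodule transformations.

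Let $R^\flat\colon\FDF\to\C$ be the right exact bimodule functor that agrees with $R$ on $\Proj(\D)$. It has a right adjoint, which is a bimodule functor $\C\to\FDF$.

\begin{definition}
The \emph{relative modular object} of $F$ is the object $\chi_F\in\Z_F$ that corresponds to the right adjoint of $R^\flat$ under \eqref{eq:eval}. Thus $R^\flat\dashv F(-)\otimes\chi_F$ as bimodule functors.
\end{definition}

If $F$ is perfect, then $R^\flat=R$ and $\chi_F=F^\rra(\unit)$ is the object considered in \cite{Sh4,JY}.

\begin{lemma}\label{lem:represent}
For a tensor functor $H\colon\X\to\Y$ between finite tensor categories, there are natural isomorphisms
\[
\Hom_\X(H^\ra(P),\unit)\cong\Hom_\Y\big(P,D_\Y^{-1}\otimes H(D_\X)\big)\qquad(P\in\Proj(\Y)).
\]
\end{lemma}

\begin{proof}
Since $H$ is exact, $H^\la(P)$ is projective. By \eqref{eq:nak},
\[
\Hom(x,H^\ra\dN_\Y P)\cong\Hom(P,Hx)^*\cong\Hom(H^\la P,x)^*\cong\Hom(x,\dN_\X H^\la P),
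\]
so $H^\ra\dN_\Y P\cong\dN_\X H^\la P$ naturally in $P$. Using $\dN_\X(D_\X)\cong\unit$, we get
\[
\Hom(H^\ra\dN_\Y P,\unit)\cong\Hom(H^\la P,D_\X)\cong\Hom(P,H(D_\X))\cong\Hom(\dN_\Y P,\dN_\Y H(D_\X)).
\]
Finally, $\dN_\Y$ restricts to an autoequivalence of $\Proj(\Y)$, and $\dN_\Y H(D_\X)\cong D_\Y^{-1}\otimes H(D_\X)$ because $H(D_\X)$ is invertible.
\end{proof}

The forgetful functor $\Z_F\to\D$ is surjective, because $\Z(\D)\to\D$ factors through it. By (F2) it preserves projectives.

\begin{proposition}\label{prop:chi}
The relative modular object has the following properties.
\begin{enumerate}[\rm (i)]
\item Its underlying object in $\D$ is $D_\D^{-1}\otimes F(D_\C)$.
\item $\chi_F\cong D_{\Z_F}^{-1}$ in $\Z_F$.
\item $\Nat_{\C|\C}(L,R)\cong\Hom_{\Z_F}(\chi_F,\unit)$. Isomorphisms $\chi_F\to\unit$ correspond to the transformations that are invertible on $\Proj(\D)$.
\end{enumerate}
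\end{proposition}

\begin{proof}
An object of a finite category is determined by the functor it represents on projectives. For $P\in\Proj(\D)$ we have $\Hom_\D(P,\chi_F)\cong\Hom_\C(R(P),\unit)$, so (i) follows from Lemma~\ref{lem:represent}.

For (ii), apply $\Z$ to the adjunction defining $\chi_F$. A projective $Q\in\Z_F$ is projective in $\D$, so $\Z(R^\flat)(Q)=\Z(R)(Q)$, and we obtain natural isomorphisms
\begin{equation}\label{eq:chi}
\Hom_{\Z_F}(Q,\chi_F)\cong\Hom_{\Z(\C)}(\Z(R)(Q),\unit)\qquad(Q\in\Proj(\Z_F)).
\end{equation}
Now apply Lemma~\ref{lem:represent} to $\Z(F)$ and use that $\Z(\C)$ is unimodular.

For (iii), note that $L$ is right exact and that $R$ and $R^\flat$ agree on projectives. Taking mates and using \eqref{eq:eval} gives
\[
\Nat_{\C|\C}(L,R)\cong\Nat_{\C|\C}(L,R^\flat)\cong\Nat_{\C|\C}(F(-)\otimes\chi_F,F)\cong\Hom_{\Z_F}(\chi_F,\unit).
\]
A transformation $L\Rightarrow R^\flat$ is invertible if and only if it is invertible on projectives, and the last two bijections preserve and reflect invertibility.
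\end{proof}

\subsection{Unimodularity of the centralizer}

\begin{theorem}\label{thm:norm}
We have $\dim\Nat_{\C|\C}(L,R)\leq1$, and the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $\Nat_{\C|\C}(L,R)\neq0$.
\item $L$ and $R$ restrict to isomorphic bimodule functors on $\Proj(\D)$.
\item $\Z(L)$ and $\Z(R)$ restrict to isomorphic linear functors on $\Proj(\Z_F)$.
\item $\Z_F$ is unimodular.
\end{enumerate}
A non-zero element of $\Nat_{\C|\C}(L,R)$ is invertible if and only if $F$ is perfect.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:chi}(ii), $\chi_F$ is invertible and hence simple. So $\Hom(\chi_F,\unit)$ has dimension at most one, its non-zero elements are isomorphisms, and it is non-zero exactly when $\Z_F$ is unimodular. Proposition~\ref{prop:chi}(iii) now gives the dimension bound and (iv)$\iff$(i)$\implies$(ii). Since $\Z_F\to\D$ preserves projectives, (ii) implies (iii). If (iii) holds, then \eqref{eq:chi} gives
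\[
\Hom(Q,\chi_F)\cong\Hom(\Z(L)(Q),\unit)\cong\Hom(Q,\unit)
\]
naturally in $Q\in\Proj(\Z_F)$. Thus $\chi_F\cong\unit$, which is (iv).

A non-zero transformation $L\Rightarrow R$ is invertible on projectives. As $L$ is right exact, it is invertible everywhere if and only if $R$ is right exact.
\end{proof}

\begin{example}
Let $H$ be a finite-dimensional Hopf algebra and $F\colon\Vect\to\Rep(H)$ the unit functor. Then $\Z_F=\Rep(H)$, and $L$ and $R$ take coinvariants and invariants. If $H$ is unimodular, the transformation in Theorem~\ref{thm:norm} is multiplication by a two-sided integral. If in addition $H$ is not semisimple, then $F$ is not perfect. So unimodularity of $\Z_F$ cannot be added to the list in Theorem~\ref{thm:main}.
\end{example}

\section{Fusion categories in arbitrary characteristic}\label{sec:fusion}

Recall that $\K$ is the class of fusion categories from which every tensor functor to a fusion category is $\otimes$-Frobenius. We treat the four cases of Theorem~C after some preparation.

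Let $F\colon\C\to\D$ be a tensor functor between fusion categories. It is perfect, and by Proposition~\ref{prop:chi}(i) the underlying object of $\chi_F$ is $\unit$. So $F$ is Frobenius, and the half-braiding of $\chi_F$ is a monoidal natural automorphism $\theta^F$ of $F$. By Proposition~\ref{prop:chi}(iii), $F$ is $\otimes$-Frobenius if and only if $\theta^F=\id$.

If $P\colon\C'\to\C$ is a $\otimes$-Frobenius functor between fusion categories, then $(FP)^\rra\cong F^\rra P$ as $\C'$-bimodule functors, so that
\begin{equation}\label{eq:restrict}
\theta^{FP}_{c}=\theta^F_{P(c)}\qquad(c\in\C').
\end{equation}
The inclusion $J$ of a fusion subcategory has $A_J=\unit$, so it is $\otimes$-Frobenius by Lemma~\ref{lem:counit}.

\subsection{Tannakian subcategories of the center}
Say that a finite tensor category $\C$ has \emph{property} (T) if $\Z(\C)$ has a tensor subcategory $\T$ that contains a non-zero projective object of $\Z(\C)$ and is braided equivalent to $\Rep(\Gamma)$ for a finite group $\Gamma$. The order of $\Gamma$ may be divisible by the characteristic.

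Let $P\in\T$ be such a projective object. For $X\in\T$, the object $P^\vee\otimes P\otimes X\in\T$ is projective in $\Z(\C)$ and maps onto $X$. Hence $\T$ contains the projective covers of its objects, and dually their injective hulls. It follows that every $X\in\Z(\C)$ splits as $X_\T\oplus X'$, where $X_\T\in\T$ and $X'$ has no composition factor in $\T$. Moreover $(Y\otimes X)_\T=Y\otimes X_\T$ for $Y\in\T$, since $\Hom(Q,Y\otimes X')\cong\Hom(Y^\vee\otimes Q,X')=0$ for all $Q\in\T$.

\begin{lemma}\label{lem:T}
If $\C$ has property {\rm (T)}, then every perfect tensor functor $F\colon\C\to\D$ is $\otimes$-Frobenius.
\end{lemma}

\begin{proof}
Put $A=A_F$, and let $I\subset A$ be a non-zero right ideal. The mate $F(I)\to\unit$ of the inclusion is non-zero, hence an epimorphism. Applying the exact functor $R$ yields an epimorphism $I\otimes A\cong RF(I)\to A$, which is the multiplication. Thus $I=A$.

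Let $I_0$ be a non-zero ideal of the commutative algebra $A_\T$ in $\T$. By the above, the multiplication $I_0\otimes A\to A$ is an epimorphism. So is its $\T$-component $I_0\otimes A_\T\to A_\T$, and therefore $I_0=A_\T$. Thus $A_\T$ is a non-zero finite-dimensional commutative algebra with an action of $\Gamma$ and without non-trivial stable ideals. Its nilradical is stable, hence zero. So $A_\T$ is the algebra of functions on a non-empty finite $\Gamma$-set. Summation over this set is a non-zero morphism $A_\T\to\unit$, and Lemma~\ref{lem:counit} applies.
\end{proof}

\begin{lemma}\label{lem:graded}
Let $\C=\bigoplus_{g\in G}\C_g$ be a faithfully graded fusion category. If $\C_e$ has property {\rm (T)}, then so does $\C$.
\end{lemma}

\begin{proof}
Let $\Z(\C)_e\subset\Z(\C)$ consist of the objects whose underlying object lies in $\C_e$. Half-braidings with homogeneous objects preserve the component of degree $e$, so $\Z(\C)_e$ is a direct summand of $\Z(\C)$. We claim that $G$ acts on $\Z(\C_e)$ by braided autoequivalences $T_g$ so that
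\begin{equation}\label{eq:gnn}
\Z(\C)_e\simeq\Z(\C_e)^G
\end{equation}
as braided categories. In characteristic zero this is contained in \cite[Thm.~3.5]{GNN}. The following argument works in any characteristic.

A representation of $G$ gives an object of $\Z(\C)_e$, namely a multiple of $\unit$ whose half-braiding with $\C_g$ is the action of $g$. This embeds $\Rep(G)$ in the M\"uger center of $\Z(\C)_e$. Let $O\in\Rep(G)$ be the algebra of functions on $G$, and let $J\colon\C_e\to\C$ be the inclusion. The restriction functor $\rho\colon\Z(\C)\to\Z_J$ is dual to the inclusion $\C_e\boxtimes\C^\rev\subset\C\boxtimes\C^\rev$ with respect to $\C$. By (F2) and (F3), $\rho$ is surjective and $\FPdim\rho^\ra(\unit)=|G|$.

Evaluation at $e$ is an algebra map $\rho(O)\to\unit$. Its mate $O\to\rho^\ra(\unit)$ is injective because $O$ is a simple algebra, so it is an isomorphism. By \cite[Prop.~6.1]{BN}, a surjective perfect tensor functor $\rho$ is equivalent to the free module functor of $\rho^\ra(\unit)$. In degree $e$, where $\rho$ is braided, this identifies $\Z(\C_e)$ with the braided category of $O$-modules in $\Z(\C)_e$. The group $G$ acts on $O$ by translations and $O\otimes O\cong\prod_GO$, so Galois descent gives \eqref{eq:gnn}.

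Now let $P$ be the projective cover of $\unit$ in $\Z(\C_e)$ and let $\T_0$ be the tensor subcategory it generates. Then $\T_0$ is stable under $G$. It is contained in the subcategory provided by (T), so $\T_0\simeq\Rep(\Gamma)$ for a finite group $\Gamma$. By Tannaka duality, $\T_0^G\simeq\Rep(\Gamma')$ for a group scheme $\Gamma'$ that is an extension of $G$ by $\Gamma$. Thus $\Gamma'$ is a finite group. The induced object $\bigoplus_gT_g(P)\in\T_0^G$ is projective in $\Z(\C_e)^G$, because induction is left adjoint to the exact forgetful functor. By \eqref{eq:gnn} it is projective in $\Z(\C)$.
\end{proof}

\subsection{Braided fusion categories}
We factor a functor with braided source into a central functor and a functor whose counit splits. For Hopf algebras this factorization is the restriction to one of the two mutually dual Hopf subalgebras spanned by the legs of an $R$-matrix, as in \cite{Ra1}.

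\begin{lemma}\label{lem:split}
Let $F\colon\C\to\D$ be a tensor functor between fusion categories. If $\varepsilon\colon FR\Rightarrow\id$ has a section that is a left $\C$-module transformation, then $F$ is $\otimes$-Frobenius.
\end{lemma}

\begin{proof}
The functor $-\otimes\chi_F$ is a bimodule autoequivalence of $\FDF$. Since $R\dashv F(-)\otimes\chi_F$, there is a bimodule isomorphism $n\colon L\Rightarrow R(-\otimes\chi_F)$. The composite
\[
\id\overset{\eta}{\Longrightarrow}FL\overset{Fn}{\Longrightarrow}FR(-\otimes\chi_F)\overset{\varepsilon}{\Longrightarrow}-\otimes\chi_F
\]
is a bimodule transformation, so its component $t\colon\unit\to\chi_F$ is a morphism in $\Z_F$. It suffices to show that $t\neq0$.

By mates and \eqref{eq:eval}, $\Nat_\C(L,R)\cong\Hom_\D(\chi_F,\unit)$ is one-dimensional. Hence each of its elements has the form $R(-\otimes f)\circ n$ with $f\in\Hom_\D(\chi_F,\unit)$. A section $s$ of $\varepsilon$ can be written as $s=F\iota\circ\eta$ with $\iota\in\Nat_\C(L,R)$. For the corresponding $f$ we obtain
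\[
\id_\unit=\varepsilon_\unit\circ FR(f)\circ F(n_\unit)\circ\eta_\unit=f\circ t.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:braided}
Every fusion category that admits a braiding belongs to $\K$.
\end{proposition}

\begin{proof}
Let $\beta$ be a braiding on $\C$ and let $F\colon\C\to\D$ be a tensor functor to a fusion category. The inclusion of the image of $F$ is $\otimes$-Frobenius, so we may assume that $F$ is surjective. Let $\E\subset\Z_F$ be the image of the tensor functor $c\mapsto(F(c),F(\beta_{c,-}))$. It is a fusion category by (F2), and $F$ factors as
\[
\C\xrightarrow{\ P\ }\E\xrightarrow{\ U\ }\D,
\]
where $U$ is the forgetful functor. Both factors are surjective. We show that both are $\otimes$-Frobenius.

For $W=(d,\gamma)\in\E$, naturality of $\gamma$ with respect to $\beta_{c,c'}$ says that $\gamma_c$ is a morphism $W\otimes P(c)\to P(c)\otimes W$ in $\E$. The inverses of these morphisms form a half-braiding on $P(c)$. They lift $P$ to a braided functor from $\C$, with the reverse braiding, to $\Z(\E)$. So $P$ is central. A central tensor functor that is Frobenius is $\otimes$-Frobenius \cite[Prop.~3.21]{JY}, and this applies to $P$.

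Next regard $\D$ as a module category over $\C\boxtimes\D^\rev$. Its module endofunctors are the functors $W\otimes-$ with $W\in\Z_F$, so $(\C\boxtimes\D^\rev)^*_\D\simeq\Z_F$. As a module category over $\E\subset\Z_F$, the category $\D$ is ${}_U\D$, which is exact and indecomposable. By (F3) there is a surjective tensor functor
\[
\C\boxtimes\D^\rev\simeq(\Z_F)^*_\D\longrightarrow\E^*_\D .
\]
By (F2), $\E^*_\D$ is semisimple. The counit $UU^\ra\Rightarrow\id_\D$ is a morphism in $\E^*_\D$. It is an epimorphism because every object of $\D$ is a direct summand of an object $U(W)$. Hence it splits, and $U$ is $\otimes$-Frobenius by Lemma~\ref{lem:split}.
\end{proof}

\subsection{The class $\K$}

\begin{theorem}\label{thm:fusion}
A fusion category $\C$ belongs to $\K$ in each of the following cases:
\begin{enumerate}[\rm (i)]
\item $\C$ is Morita equivalent to a fusion category obtained from a separable one by finitely many graded extensions.
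\item $\C$ admits a braiding.
\item $\C$ is generated by the images of tensor functors $P_i\colon\C_i\to\C$ with $\C_i\in\K$.
\item $\C=\bigoplus_{g\in G}\C_g$ is faithfully graded and $\C_e\in\K$.
\end{enumerate}
\end{theorem}

\begin{proof}
A separable fusion category has property (T) with $\Gamma$ trivial. The property passes to graded extensions by Lemma~\ref{lem:graded}. It is Morita invariant, because Morita equivalent categories have braided equivalent centers. So (i) follows from Lemma~\ref{lem:T}. Case (ii) is Proposition~\ref{prop:braided}.

For the remaining cases, let $F\colon\C\to\D$ be a tensor functor to a fusion category and put $\theta=\theta^F$. In case (iii), both $P_i$ and $FP_i$ are $\otimes$-Frobenius. By \eqref{eq:restrict}, $\theta$ is the identity on all objects $P_i(c)$. Being natural and monoidal, it is the identity on the subcategory they generate.

In case (iv), \eqref{eq:restrict} shows that $\theta$ is the identity on $\C_e$. For non-zero $V\in\C_{g^{-1}}$ and $W\in\C_g$ we thus have $\theta_V\otimes\theta_W=\id$. Choose $s\in\kk$ with $X=\ker(\theta_V-s)\neq0$. Restricting to $X\otimes F(W)$ gives $s\theta_W=\id$. So $\theta$ acts on $\C_g$ by a scalar $z(g)$, and $z$ is a character of $G$.

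Let $\zeta\in\Z(\C)$ be the object $\unit$ with the half-braiding given by $z$. Then $\chi_F=\Z(F)(\zeta)$. Since $\Z(R)\dashv\Z(F)(-)\otimes\chi_F$,
\[
\Hom_{\Z(\C)}(A_F,\zeta^{-1})\cong\Hom_{\Z_F}\big(\unit,\Z(F)(\zeta^{-1})\otimes\chi_F\big)\neq0 .
\]
Take a non-zero element $f$ of the left-hand side. The category $\C$ is semisimple and $\Hom_\C(\unit,A_F)$ is spanned by $u_\unit$, so $f\circ u_\unit\neq0$. This is a non-zero morphism $\unit\to\zeta^{-1}$ in $\Z(\C)$. Hence $z$ is trivial and $\theta=\id$.
\end{proof}

\section{Applications to Hopf algebras}\label{sec:hopf}

All Hopf algebras in this section are finite-dimensional. We write $\alpha_H\in H^*$ and $g_H\in H$ for the distinguished grouplike elements of $H$.

\subsection{Yetter--Drinfeld modules}
By \cite[Lem.~5.1, Thm.~5.5]{JY}, restriction along a bialgebra map $f\colon H'\to H$ is $\otimes$-Frobenius if and only if $H$ is a projective $H'$-module, $\alpha_H\circ f=\alpha_{H'}$ and $f(g_{H'})=g_H$. Theorem~\ref{thm:main} turns this into a complete answer to a problem studied in \cite{FLP2,FLP3}, in the finite-dimensional case.

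\begin{corollary}
For any bialgebra map $f\colon H'\to H$, the coinduction functor $\Z(\Rep(H'))\to\Z(\Rep(H))$ between the categories of Yetter--Drinfeld modules admits a Frobenius monoidal structure if and only if $H$ is a projective $H'$-module, $\alpha_H\circ f=\alpha_{H'}$ and $f(g_{H'})=g_H$.
\end{corollary}

For example, the sufficient condition of \cite{FLP2} is known to fail for the Cartan subalgebra of $u_q(\mathfrak{sl}_2)$ at an odd root of unity. The corollary shows that in this case the functor between centers has no Frobenius monoidal structure at all.

\subsection{Semisimple Hopf algebras}
Taking $H'=\kk$ above, the fiber functor of $\Rep(H)$ is $\otimes$-Frobenius exactly when $g_H=1$, that is, when $H^*$ is unimodular. If $H$ is semisimple, then $\alpha_H$ is trivial, so $g_H=1$ implies $S^4=\id$ by Radford's formula. Theorem~\ref{thm:fusion} therefore has the following consequence.

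\begin{corollary}
Let $H$ be a semisimple Hopf algebra in any characteristic. If $\Rep(H)\in\K$, for instance if $\Rep(H)$ is weakly group-theoretical, then $H^*$ is unimodular and $S^4=\id$.
\end{corollary}

Our last result makes no assumption on the structure of $\Rep(H)$. As in the classical trace arguments for the antipode, it compares an integral with traces. The Frobenius endomorphism of $\kk$ takes over the role of complex conjugation.

\begin{theorem}\label{thm:hopf}
Let $H$ be a semisimple Hopf algebra over a field $\kk$ of characteristic $p>0$, and let $n$ be the order of $g_H$. If $p^r\equiv-1\pmod{2n}$ for some $r\geq1$, then $n=1$.
\end{theorem}

\begin{proof}
Put $K=H^*$. Since $H$ is semisimple, it has a two-sided integral $\lambda$ which, as a linear form on $K$, satisfies $\lambda(1)=1$. Let $\alpha\colon K\to\kk$ be the character defined by $\Lambda b=\alpha(b)\Lambda$ for a non-zero left integral $\Lambda\in K$. It equals $g_H^{\pm1}$, so it has order $n$. In this proof $S$ and $\epsilon$ denote the antipode and counit of $K$. By \cite[Thm.~3]{Ra2},
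\begin{equation}\label{eq:nu}
\lambda(ab)=\lambda(\nu(b)a),\qquad\text{where }\nu(b)=\alpha(b_1)S^2(b_2),
\end{equation}
for all $a,b\in K$. As $H$ is unimodular, Radford's formula reads $S^4(b)=\alpha^{-1}(b_1)\,b_2\,\alpha(b_3)$. Hence $\nu^2(b)=\alpha(b_1)\,b_2\,\alpha(b_3)$, and the algebra automorphism $\nu$ satisfies $\nu^{2n}=\id$.

The hypothesis implies that $2n$ is prime to $p$. By the equivariant Wedderburn--Malcev theorem \cite{Ta}, the radical of $K$ has a $\nu$-stable semisimple complement $K_0$. Write $1=\sum_Xe_X$ as the sum of the central primitive idempotents of $K_0$, indexed by the simple $K$-modules $X$. These idempotents are permuted by $\nu$. Assuming $\alpha\neq\epsilon$, we show that $\lambda(e_X)=0$ for every $X$. This contradicts $\lambda(1)=1$.

If $\nu(e_X)\neq e_X$, then $\lambda(e_X)=\lambda(\nu(e_X)e_X)=0$ by \eqref{eq:nu}. Otherwise $\nu$ acts on $K_0e_X=\End(X)$ as conjugation by some $f$, which we rescale so that $f^{2n}=\id$. Write $\lambda(a)=\tr(wa)$ for $a\in\End(X)$. By \eqref{eq:nu}, $wf$ commutes with all of $\End(X)$. So $w=sf^{-1}$ for a scalar $s$, and
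\begin{equation}\label{eq:lambda}
\lambda(e_X)=s\tr(f^{-1})=s\tr(f^{p^r})=s\tr(f)^{p^r}.
\end{equation}

Let $\varrho\colon K\to\End(X)$ be the representation. Since $\nu$ preserves the radical, $f\varrho(b)=\varrho(\nu(b))f$ for all $b\in K$. Therefore
\begin{align*}
\epsilon(b)\tr(f)&=\tr\big(f\varrho(b_1)\varrho(S(b_2))\big)=\tr\big(f\varrho(S(b_2)\,\nu(b_1))\big)\\
&=\alpha(b_1)\tr\big(f\varrho(S(b_3)S^2(b_2))\big)=\alpha(b)\tr(f).
\end{align*}
As $\alpha\neq\epsilon$, we get $\tr(f)=0$, and \eqref{eq:lambda} gives $\lambda(e_X)=0$.
\end{proof}

\begin{example}
The hypothesis of Theorem~\ref{thm:hopf} holds whenever $-1$ is a power of $p$ modulo twice the exponent of the group of grouplike elements of $H$. For instance, if $p\equiv5\pmod6$ and this group is a $3$-group, then $H^*$ is unimodular, whatever the dimension of $H$.
\end{example}

\begin{thebibliography}{EGNO}

\bibitem[AEGN]{AEGN} E.~Aljadeff, P.~Etingof, S.~Gelaki and D.~Nikshych, \emph{On twisting of finite-dimensional Hopf algebras}, J. Algebra 256 (2002), 484--501.

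\bibitem[Bi]{Bi} J.~Bichon, \emph{On the monoidal invariance of the cohomological dimension of Hopf algebras}, arXiv:2102.02479.

\bibitem[BN]{BN} A.~Brugui\`eres and S.~Natale, \emph{Exact sequences of tensor categories}, Int. Math. Res. Not. (2011), 5644--5705.

\bibitem[DP]{DP} B.~Day and C.~Pastro, \emph{Note on Frobenius monoidal functors}, New York J. Math. 14 (2008), 733--742.

\bibitem[DSS1]{DSS1} C.~Douglas, C.~Schommer-Pries and N.~Snyder, \emph{The balanced tensor product of module categories}, Kyoto J. Math. 59 (2019), 167--179.

\bibitem[DSS2]{DSS2} C.~Douglas, C.~Schommer-Pries and N.~Snyder, \emph{Dualizable tensor categories}, Mem. Amer. Math. Soc. 268 (2020).

\bibitem[EG]{EG} P.~Etingof and S.~Gelaki, \emph{On finite-dimensional semisimple and cosemisimple Hopf algebras in positive characteristic}, Int. Math. Res. Not. (1998), 851--864.

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

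\bibitem[ENO]{ENO} P.~Etingof, D.~Nikshych and V.~Ostrik, \emph{An analogue of Radford's $S^4$ formula for finite tensor categories}, Int. Math. Res. Not. (2004), 2915--2933.

\bibitem[EO]{EO} P.~Etingof and V.~Ostrik, \emph{Finite tensor categories}, Mosc. Math. J. 4 (2004), 627--654.

\bibitem[FLP1]{FLP1} J.~Flake, R.~Laugwitz and S.~Posur, \emph{Projection formulas and induced functors on centers of monoidal categories}, arXiv:2402.10094.

\bibitem[FLP2]{FLP2} J.~Flake, R.~Laugwitz and S.~Posur, \emph{Frobenius monoidal functors from ambiadjunctions and their lifts to Drinfeld centers}, arXiv:2410.08702.

\bibitem[FLP3]{FLP3} J.~Flake, R.~Laugwitz and S.~Posur, \emph{Frobenius monoidal functors induced by Frobenius extensions of Hopf algebras}, arXiv:2412.15056.

\bibitem[FSS]{FSS} J.~Fuchs, G.~Schaumann and C.~Schweigert, \emph{Eilenberg--Watts calculus for finite categories and a bimodule Radford $S^4$ theorem}, Trans. Amer. Math. Soc. 373 (2020), 1--40.

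\bibitem[GNN]{GNN} S.~Gelaki, D.~Naidu and D.~Nikshych, \emph{Centers of graded fusion categories}, Algebra Number Theory 3 (2009), 959--990.

\bibitem[JY]{JY} D.~Jaklitsch and H.~Yadav, \emph{$\otimes$-Frobenius functors and exact module categories}, arXiv:2501.16978 (numbering as in the revised version).

\bibitem[Ra1]{Ra1} D.~Radford, \emph{Minimal quasitriangular Hopf algebras}, J. Algebra 157 (1993), 285--315.

\bibitem[Ra2]{Ra2} D.~Radford, \emph{The trace function and Hopf algebras}, J. Algebra 163 (1994), 583--622.

\bibitem[Sh1]{Sh1} K.~Shimizu, \emph{On unimodular finite tensor categories}, arXiv:1402.3482.

\bibitem[Sh2]{Sh2} K.~Shimizu, \emph{The relative modular object and Frobenius extensions of finite Hopf algebras}, arXiv:1412.0211.

\bibitem[Sh3]{Sh3} K.~Shimizu, \emph{Nakayama functor for monads on finite abelian categories}, arXiv:2208.08203.

\bibitem[Sh4]{Sh4} K.~Shimizu, \emph{Ribbon structures of the Drinfeld center of a finite tensor category}, arXiv:1707.09691.

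\bibitem[SY]{SY} K.~Shimizu and H.~Yadav, \emph{A Galois connection between subalgebras and tensor subcategories}, arXiv:2609.04073.

\bibitem[So]{So} Y.~Sommerh\"auser, \emph{On Kaplansky's fifth conjecture}, J. Algebra 204 (1998), 202--224.

\bibitem[Ta]{Ta} E.~Taft, \emph{Invariant Wedderburn factors}, Illinois J. Math. 1 (1957), 565--573.

\end{thebibliography}

\end{document}
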